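# The sharp Hardy–Sobolev–Maz'ya constant of a convex domain depends on the domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tertikas and Tintarev conjectured that every convex domain has the same sharp Hardy–Sobolev–Maz'ya constant as the half-space. Frank and Loss later raised the same question. We disprove the conjecture in every dimension $n\ge 6$. Slabs and sufficiently flat ellipsoids have a strictly smaller constant, and on these ellipsoids it is attained. We also show that the best constant valid for all convex domains is at most $1-c$ times the half-space constant, with $c>0$ independent of $n\ge6$.

## 1. Introduction

Let $n\ge3$ and $q=2n/(n-2)$. For a convex domain $\Omega\subsetneq\mathbb R^n$ put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and

$$
Q_\Omega(u)=\int_\Omega\Big(|\nabla u|^2-\frac{u^2}{4d^2}\Big)dx,\qquad
\sigma(\Omega)=\inf_{0\ne u\in C_c^\infty(\Omega)}\frac{Q_\Omega(u)}{\|u\|_q^2}.
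$$

The constant $\sigma(\Omega)$ is invariant under similarities. We call it *attained* if there is a minimizer in $\mathcal D(\Omega)$, the completion of $C_c^\infty(\Omega)$ in the norm $Q_\Omega^{1/2}$. Write

$$
\sigma_n=\sigma(\mathbb R^n_+),\qquad \sigma_n^*=\inf_{\Omega\text{ convex}}\sigma(\Omega),\qquad S_n=\tfrac{n(n-2)}4|\mathbb S^n|^{2/n}.
$$

Here $S_n$ is the sharp Sobolev constant, so $\sigma_n^*\le\sigma_n\le S_n$.

### Previous results

- Maz'ya [M] proved that $\sigma_n>0$.
- Tertikas and Tintarev [TT] proved that $\sigma_n$ is attained for $n\ge4$. They conjectured that $\sigma(\Omega)=\sigma_n$ for convex $\Omega$; see also [BFL, §1].
- Benguria, Frank and Loss [BFL] proved that $\sigma_3=S_3$. They observed that $\sigma(\Omega)\le\sigma_n$ for convex $\Omega$, and proved the conjecture for balls in every dimension. On a ball the constant is not attained.
- Filippas, Maz'ya and Tertikas [FMT] proved that $\sigma(\Omega)>0$ for bounded convex $C^2$ domains.
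- Frank and Loss [FL] proved that $\sigma_n^*>0$. They asked whether the sharp constant of every convex domain is that of the half-space [FL, after Theorem 1.1]. Their inequality was recently extended to gradient exponents $1<p<2$, without sharp constants, by Banerjee, Kijaczko and Sahu [BKS].

To my knowledge, the conjecture had not been decided in any dimension.

### New results

We write $x=(y,z)\in\mathbb R^{n-1}\times\mathbb R$.

**Theorem 1.** *Let $n\ge6$.*

*(a) The slab $\Sigma=\mathbb R^{n-1}\times(0,2)$ satisfies $\sigma(\Sigma)<\sigma_n$.*

*(b) For all sufficiently large $R$, the ellipsoid $E_R=\{|y|^2/R^2+(z-1)^2<1\}$ satisfies $\sigma(E_R)<\sigma_n$, and $\sigma(E_R)$ is attained.*

Thus the conjecture fails even for bounded, smooth, uniformly convex domains. It also fails asymptotically as the dimension grows.

**Theorem 2.** *There is an absolute constant $c>0$ such that $\sigma_n^*\le(1-c)\,\sigma_n$ for all $n\ge6$.*

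The explicit constant in the proof in [FL] is of order $n$, as is $S_n$. So $\sigma_n^*/\sigma_n$ is bounded away from zero, and Theorem 2 is optimal apart from the value of $c$. The dimensions $n=3,4,5$ remain open.

### Method

We use the device that Chen, Du and Zhou [CDZ] apply to the Leray potential on the disc. They factor out the critical ground state $(\ln\frac1{|x|})^{1/2}$, expand in spherical harmonics, and study the resulting weighted one-dimensional problems. In the variable $z=\ln\frac1{|x|}$, their potential is $1/(4z^2)$ and their ground state is $\sqrt z$. The substitution itself is classical [M, BM].

In our setting it reads, for $v\in C_c^\infty(\Omega)$,

$$
Q_\Omega(\sqrt d\,v)=\int_\Omega d\,|\nabla v|^2+\frac12\int_\Omega\nabla d\cdot\nabla(v^2)\ \ge\ \int_\Omega d\,|\nabla v|^2. \tag{1}
$$

The inequality holds because $d$ is concave, and it is an equality on the half-space. On the slab $\Sigma_L=\mathbb R^{n-1}\times(0,2L)$, the identity becomes

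$$
Q_{\Sigma_L}(\sqrt d\,v)=\int_{\Sigma_L}d\,|\nabla v|^2+\int_{\mathbb R^{n-1}}v(y,L)^2\,dy. \tag{2}
$$

We keep a half-space minimizer on $\{z<L\}$ and continue it into the other half of the slab, one tangential Fourier mode at a time. Low frequencies cost energy and high frequencies save energy. As $L\to\infty$, the balance is an explicit Bessel integral, which plays the role of the mass in Schoen's work on the Yamabe problem [S]. We show that it is positive for $n\ge6$. The value of $\sigma_n$ is never needed.

Theorem 2 uses, in addition, random polyhedra with exponentially many faces. This construction is inspired by Nazarov's convex sets of large Gaussian perimeter [N].

## 2. The one-dimensional problem

Let $I_\nu,K_\nu$ be the modified Bessel functions. For $k>0$ define

$$
a(k)=\frac{kK_1(k)}{K_0(k)},\qquad b(k)=\frac{kI_1(k)}{I_0(k)},\qquad \gamma(k)=a(k)-b(k)-1.
$$

Then

$$
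a(k)=\min_{\phi(1)=1}\int_1^\infty z\big(|\phi'|^2+k^2|\phi|^2\big)dz,\qquad
b(k)=\min_{\phi(1)=1}\int_0^1 z\big(|\phi'|^2+k^2|\phi|^2\big)dz. \tag{3}
$$

The minimizers are $K_0(kz)/K_0(k)$ and $I_0(kz)/I_0(k)$, the finite-energy solutions of $(z\phi')'=k^2z\phi$.

By the standard expansions [AS, §§9.6–9.7], both $a$ and $b$ tend to $0$ as $k\to0$. As $k\to\infty$,

$$
a(k)=k+\tfrac12+O(1/k),\qquad b(k)=k-\tfrac12+O(1/k).
$$

In particular, $\gamma$ is continuous and bounded.

**Lemma 3.** *For every $n\ge6$,*

$$
J_n:=\int_0^\infty k^{n-2}K_0(k)^2\,\gamma(k)\,dk>0 .
$$

*Proof.* **Step 1: a bound for $b$.** Put $\ell(k)=\frac{49}{48}k-\frac58$. We claim that

$$
b(k)\le \ell(k)+\tfrac5{18}\big(\tfrac32-k\big)_+^2\qquad(k>0). \tag{4}
$$

Using $\phi=1-s(1-z^2)$ in (3) gives

$$
b(k)\le\min_s\Big[s^2+k^2\Big(\frac12-\frac s2+\frac{s^2}6\Big)\Big]=\frac{k^2(24+k^2)}{8(6+k^2)}.
$$

For $k\le\frac32$, the right side of (4) equals $\frac3{16}k+\frac5{18}k^2$. Moreover,

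$$
\frac3{16}k+\frac5{18}k^2-\frac{k^2(24+k^2)}{8(6+k^2)}=\frac{k\,r(k)}{144(6+k^2)},\qquad r(k)=22k^3+27k^2-192k+162 .
$$

The cubic $r$ is convex for $k\ge0$, with $r(\frac43)=\frac{166}{27}$ and $r'(\frac43)=-\frac83$. Hence $r\ge\frac{166}{27}-\frac49>0$ on $[0,\frac32]$, which proves (4) there.

Bessel's equation gives $kb'=k^2-b^2$. Therefore

$$
k(\ell-b)'+(\ell+b)(\ell-b)=k\ell'+\ell^2-k^2=\frac{97k^2-588k+900}{2304}>0,
$$

since $588^2=345744<349200=4\cdot97\cdot900$. We already know that $\ell-b\ge0$ at $k=\frac32$, so this persists for $k\ge\frac32$. This proves (4).

**Step 2: $kK_0(k)<0.48$ for all $k>0$.** Let $f=kK_0$. Then $f'=K_0-kK_1$ and $f''=kK_0-K_1$. Since $K_1>K_0$, the function $f$ is concave on $(0,1]$ and decreasing on $[1,\infty)$.

From [AS, Table 9.8],

$$
0.77<K_0(0.6)<0.78,\qquad 1.30<K_1(0.6)<1.31 .
$$

So $f(0.6)<0.468$ and $-0.016<f'(0.6)<0$. The tangent line at $0.6$ gives $f<0.468+0.6\cdot0.016<0.48$.

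**Step 3: $J_6>0$.** The formula $\int_0^\infty k^{s-1}K_0^2\,dk=2^{s-3}\Gamma(s/2)^4/\Gamma(s)$ for $s>0$ [GR, 6.576.4] gives

$$
\int_0^\infty k^4K_0^2\,dk=\frac{27\pi^2}{512},\qquad \int_0^\infty k^5K_0^2\,dk=\frac{16}{15}.
$$

Since $K_0'=-K_1$, integration by parts gives $\int k^4K_0^2\,a\,dk=\frac52\int k^4K_0^2\,dk$. By Steps 1 and 2,

$$
\begin{aligned}
J_6&=\int_0^\infty k^4K_0^2\,\big(\tfrac32-b\big)\,dk\\
&\ge\frac{17}8\cdot\frac{27\pi^2}{512}-\frac{49}{48}\cdot\frac{16}{15}-\frac5{18}(0.48)^2\int_0^{3/2}k^2\big(\tfrac32-k\big)^2dk\\
&=\frac{459\pi^2}{4096}-\frac{49}{45}-\frac9{128}(0.48)^2\\
&>1.1059-1.0889-0.0162>0 .
\end{aligned}
$$

**Step 4: $\gamma$ changes sign only once.** Using $\phi=e^{-k(z-1)}$ in (3) gives $a(k)\le k+\frac12$. Since $b>0$, we have $\gamma<0$ on $(0,\frac12]$. By Step 3, $\gamma$ has a first zero $k_*>\frac12$.

Put $P=kI_0K_0$ and $Y=-P'=I_0K_0\,\gamma$. The functions $\sqrt kI_0$ and $\sqrt kK_0$ solve $\psi''=p\psi$ with $p=1-\frac1{4k^2}$. Their product therefore satisfies $P'''=4pP'+2p'P$, that is,

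$$
-Y''+4pY=2p'P>0 .
$$

Since $p>0$ on $(k_*,\infty)$, the function $Y$ has no negative local minimum there. Also $Y(k_*)=0$, and $Y\to0$ at infinity. Hence $\gamma\ge0$ on $[k_*,\infty)$.

For $n\ge6$ it follows that $(k^{n-6}-k_*^{n-6})\gamma(k)\ge0$ for all $k$. Thus $J_n\ge k_*^{n-6}J_6>0$. ∎

## 3. The half-space minimizer

Put $m=n-1$. Give $\mathbb R^n_+$ the hyperbolic metric $z^{-2}dx^2$, and let $\rho$ be the distance from $(0,1)$. Then

$$
\cosh\rho=\frac{1+|x|^2}{2z}.
$$

We need the decay of a minimizer. Asymptotics of this kind appear in Mancini and Sandeep [MS]; we include a proof.

**Lemma 4.** *Let $n\ge4$. There is $v\in H^1_{\rm loc}(\mathbb R^n_+)$ with*

$$
\int_{\mathbb R^n_+} z|\nabla v|^2=\sigma_n,\qquad \|\sqrt z\,v\|_q=1,\qquad v(x)=(1+|x|^2)^{-m/2}h(\rho),
$$

*where $h$ is continuous on $(0,\infty)$ and $h(\rho)\to h_\infty\in(0,\infty)$ as $\rho\to\infty$.*

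*Proof.* Write $u=\sqrt z\,v=z^{-(n-2)/2}w$. For compactly supported Lipschitz $u$,

$$
Q_{\mathbb R^n_+}(u)=\int z|\nabla v|^2dx=\int_{\mathbb H^n}\Big(|\nabla_{\mathbb H}w|^2-\frac{m^2}4w^2\Big)dV,\qquad \|u\|_q=\|w\|_{L^q(\mathbb H^n)};
$$

see [BFL, §1]. The first equality and the equality of norms extend to $\mathcal D(\mathbb R^n_+)$.

By [TT] there is a minimizer in $\mathcal D(\mathbb R^n_+)$ with $\|u\|_q=1$. Approximate it by test functions, and replace the corresponding $w_j$ by their symmetric decreasing rearrangements in $\mathbb H^n$ about $(0,1)$. Rearrangement preserves the $L^2$ and $L^q$ norms, contracts $L^q$ distances, and does not increase the Dirichlet integral [B]. So the rearranged sequence converges in $L^q$ and weakly in $\mathcal D(\mathbb R^n_+)$. Its limit is a minimizer for which $w=w(\rho)$ is nonnegative and nonincreasing.

The Euler–Lagrange equation is

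$$
w''+m\coth\rho\,w'+\tfrac{m^2}4w+\sigma_nw^{q-1}=0\qquad(\rho>0).
$$

Thus $\psi=(\sinh\rho)^{m/2}w$ satisfies

$$
\psi''=\Big(\frac{m(m-2)}{4\sinh^2\rho}-\sigma_nw^{q-2}\Big)\psi .
$$

By monotonicity, $w(\rho)^q\operatorname{vol}(B_\rho)\le1$. So the coefficient in parentheses decays exponentially. Regarded as a linear equation, this ODE therefore has solutions $\psi_1\to1$ and $\psi_2\sim\rho$ as $\rho\to\infty$ [H, Ch. XI, §9]. Write $\psi=A\psi_1+B\psi_2$. Then

$$
v=(1+|x|^2)^{-m/2}h(\rho),\qquad h=(2\coth\rho)^{m/2}\psi .
$$

Suppose that $B\ne0$. Then for each $y$, $|v(y,z)|$ grows like a positive multiple of $\ln\frac1z$ as $z\to0$. But for almost every $y$, the Cauchy–Schwarz inequality gives

$$
|v(y,z)-v(y,\tfrac12)|\le\Big(\int_0^{1/2}t\,|\partial_zv(y,t)|^2dt\Big)^{1/2}\Big(\ln\frac1{2z}\Big)^{1/2},
$$

with a finite integral. This is a contradiction. Hence $B=0$, and $A>0$ because $w\ge0$ and $w\not\equiv0$. ∎

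## 4. Proof of Theorem 1

### The slab

By scaling, $\sigma(\Sigma_L)=\sigma(\Sigma)$. We first note that

$$
\sigma(\Sigma)\,\|\sqrt d\,V\|_{L^q(\Sigma_L)}^2\le\int_{\Sigma_L}d\,|\nabla V|^2+\int_{\mathbb R^m}V(y,L)^2dy \tag{5}
$$

for every $V\in H^1_{\rm loc}(\Sigma_L)$ with $\int d\,(|\nabla V|^2+V^2)<\infty$.

Indeed, $C_c^\infty(\Sigma_L)$ is dense in this weighted space. To see this, truncate $V$ to make it bounded and cut it off in $y$. Next multiply by $\chi_\delta(d)$, where $\chi_\delta(s)$ increases linearly in $\ln s$ from $0$ at $s=\delta^2$ to $1$ at $s=\delta$. The error tends to zero because $\int s\,\chi_\delta'(s)^2ds=1/\ln(1/\delta)$. Finally mollify. The trace on $\{z=L\}$ is continuous from the weighted space to $L^2(\mathbb R^m)$, so (5) follows from (2) and Fatou's lemma.

Let $v$ be as in Lemma 4. Outside the compact set $\{\rho\le\ln2\}\subset\{\frac12\le z\le2\}$ we have

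$$
|v(x)|\le C(1+|x|^2)^{-m/2}. \tag{6}
$$

Fix $L\ge3$. By (6), $g_L=v(\cdot,L)$ belongs to $L^2(\mathbb R^m)$, and $\int_{z<T}zv^2<\infty$ for every $T$.

Let a hat denote the unitary Fourier transform in $y$. Define $V_L=v$ for $0<z\le L$, and

$$
\widehat V_L(\xi,z)=\widehat g_L(\xi)\,\frac{I_0(|\xi|(2L-z))}{I_0(|\xi|L)}\qquad\text{for }L<z<2L .
$$

Plancherel's theorem and (3), rescaled by $L$, give

$$
\int_{z>L}z|\nabla v|^2\ge\int a(L|\xi|)\,|\widehat g_L|^2d\xi,\qquad
\int_{L<z<2L}d\,|\nabla V_L|^2=\int b(L|\xi|)\,|\widehat g_L|^2d\xi .
$$

The last integral is finite because $a-b$ is bounded. Also $|\widehat V_L|\le|\widehat g_L|$ in the upper half of the slab, and the two traces on $\{z=L\}$ agree. So (5) applies to $V_L$. Discarding the upper half of the slab in the $L^q$ norm, we obtain

$$
\sigma(\Sigma)\,(1-T_L)^{2/q}\le\sigma_n-\int_{\mathbb R^m}\gamma(L|\xi|)\,|\widehat g_L(\xi)|^2d\xi,
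\qquad T_L=\int_{z>L}|\sqrt z\,v|^q . \tag{7}
$$

We now let $L\to\infty$. By (6) and the identity $n=q(m-1)/2$,

$$
T_L\le C\int_{|x|>L}|x|^{q(1/2-m)}dx=C'L^{-qm/2}=o(L^{-m}), \tag{8}
$$

since $q>2$.

Put $G_L(y)=L^mg_L(Ly)$. On $\{z=L\}$ we have $\rho\ge\ln L$. So Lemma 4 and dominated convergence give

$$
G_L\to h_\infty(1+|y|^2)^{-m/2}\quad\text{in }L^2(\mathbb R^m).
$$

The Fourier transform of $(1+|y|^2)^{-m/2}$ is a positive multiple of $K_0(|\eta|)$. This follows from

$$
(1+|y|^2)^{-m/2}=\frac1{\Gamma(m/2)}\int_0^\infty t^{m/2}e^{-t(1+|y|^2)}\frac{dt}t,\qquad
\int_0^\infty e^{-t-|\eta|^2/(4t)}\frac{dt}t=2K_0(|\eta|).
$$

Since $\widehat G_L(\eta)=\widehat g_L(\eta/L)$ and $\gamma$ is bounded, we get

$$
L^m\int\gamma(L|\xi|)\,|\widehat g_L|^2d\xi=\int\gamma(|\eta|)\,|\widehat G_L|^2d\eta\longrightarrow c_nJ_n \tag{9}
$$

with $c_n>0$. Combining (7), (8) and (9),

$$
\sigma(\Sigma)\le\sigma_n-c_nJ_nL^{-m}+o(L^{-m}).
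$$

For $n\ge6$, Lemma 3 shows that the right side is less than $\sigma_n$ when $L$ is large. This proves (a).

### Ellipsoids

By (a) there is $u\in C_c^\infty(\Sigma)$ with $Q_\Sigma(u)<\sigma_n\|u\|_q^2$. The ellipsoids $E_R$ increase to $\Sigma$, and their distance functions converge to that of $\Sigma$ uniformly on $\operatorname{supp}u$. Thus $Q_{E_R}(u)\to Q_\Sigma(u)$, and $\sigma(E_R)<\sigma_n$ for large $R$.

Fix such an $R$ and put $\Omega=E_R$. To prove attainment, we first show that for every $\delta\in(0,\sigma_n)$,

$$
(\sigma_n-\delta)\|u\|_q^2\le Q_\Omega(u)+C_\delta\|u\|_2^2\qquad(u\in\mathcal D(\Omega)). \tag{10}
$$

It suffices to consider test functions. Near a boundary point, choose Euclidean coordinates in which $y$ is tangential. The map $x\mapsto(y,d(x))$ flattens the boundary, and its derivative at that point is the identity. By (1) and the half-space inequality, $Q_\Omega(u)\ge(\sigma_n-\delta)\|u\|_q^2$ for $u$ supported in a small enough neighbourhood of the point. For $u$ supported in a fixed compact subset of $\Omega$, (10) follows from Sobolev's inequality and $S_n\ge\sigma_n$.

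Now take finitely many smooth cutoffs of these two kinds with $\sum\chi_i^2=1$ on $\overline\Omega$. Then (10) follows from

$$
\sum_iQ_\Omega(\chi_iu)=Q_\Omega(u)+\int\sum_i|\nabla\chi_i|^2u^2,\qquad \|u\|_q^2\le\sum_i\|\chi_iu\|_q^2 .
$$

A bounded subset of $\mathcal D(\Omega)$ is bounded in $L^q$, because $\sigma(\Omega)>0$. By (1) it is also bounded in $H^1_{\rm loc}$. Hence it is precompact in $L^2(\Omega)$.

Let $u_j$ be a minimizing sequence with $\|u_j\|_q=1$. Along a subsequence, $u_j\to u$ weakly in $\mathcal D(\Omega)$, strongly in $L^2$, and almost everywhere. Put $t=\|u\|_q^q$. The Brezis–Lieb lemma [BL] gives $\|u_j-u\|_q^q\to1-t$. By (10),

$$
\sigma(\Omega)=Q_\Omega(u)+\lim_jQ_\Omega(u_j-u)\ge\sigma(\Omega)\,t^{2/q}+\sigma_n(1-t)^{2/q}\ge\sigma(\Omega)\,t+\sigma_n(1-t).
$$

Since $\sigma(\Omega)<\sigma_n$, this forces $t=1$. So $u$ is a minimizer. ∎

## 5. Proof of Theorem 2

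We compare both $\sigma_n$ and $\sigma_n^*$ with $S_n$.

**Lemma 5.** *For all $n\ge3$, $\ \sigma_n\ge2^{-2/n}S_n$.*

*Proof.* Let $u$ be the absolute value of a function in $C_c^\infty(\mathbb R^n_+)$. By (1),

$$
Q_{\mathbb R^n_+}(u)=\int\Big[|\nabla_yu|^2+\Big(\partial_zu-\frac u{2z}\Big)^2\Big]\ge\int\Big[|\nabla_yu|^2+(\partial_zu)_-^2\Big].
$$

Let $u^\#(y,\cdot)$ be the nonincreasing rearrangement of $f=u(y,\cdot)$ on $(0,\infty)$. Then $u^\#$ is Lipschitz with bounded support, and $\|u^\#\|_q=\|u\|_q$. Since rearrangement contracts $L^2$ distances, $\|\nabla_yu^\#\|_2\le\|\nabla_yu\|_2$.

Let $\lambda(t)=|\{f>t\}|$. Almost every $t\in(0,\max f)$ is a regular value of $f$. For such $t$ we have $|\lambda'(t)|=\sum_{f=t}|f'|^{-1}$, and $f$ crosses the level $t$ downwards at least once. By the coarea formula,

$$
\int|(f^\#)'|^2dz=\int_0^{\max f}\frac{dt}{|\lambda'(t)|}\le\int_0^{\max f}\sum_{f=t,\ f'<0}|f'|\,dt=\int(f')_-^2\,dz .
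$$

Thus $Q_{\mathbb R^n_+}(u)\ge\int_{\mathbb R^n_+}|\nabla u^\#|^2$. Sobolev's inequality for the even extension of $u^\#$ bounds this below by $2^{2/q-1}S_n\|u\|_q^2=2^{-2/n}S_n\|u\|_q^2$. ∎

**Lemma 6.** $\displaystyle\limsup_{n\to\infty}\sigma_n^*/S_n<1$.

*Proof.* We construct a polyhedron whose boundary lies close to the unit sphere in most directions, but whose faces are very oblique to those directions. The Hardy potential is then large on a shell much thicker than the distance to the boundary.

Put $\alpha=1/25$, and let $K\ge3$ be a constant to be fixed at the end. Set

$$
\beta=4e^{-K},\qquad \varepsilon=\frac K{\alpha n}.
$$

Below, $n$ is large, and $o(1)$ refers to $n\to\infty$ with $K$ fixed.

**Step 1: the domain.** Let $\mu$ be the uniform probability measure on $\mathbb S^{n-1}$, and put

$$
p(s)=\mu\{\omega_1>s\}=C_n\int_s^1(1-t^2)^{(n-3)/2}dt .
$$

For $0\le s\le t\le1$ we have $(1-(t+\varepsilon)^2)_+\le(1-t^2)e^{-2s\varepsilon}$. Hence

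$$
p(s+\varepsilon)\le e^{-(n-3)s\varepsilon}p(s). \tag{11}
$$

Let $N=\lceil1/p(\alpha)\rceil$, so that $1\le Np(\alpha)\le2$. Choose $\theta_1,\dots,\theta_N$ independently with law $\mu$, and set $M(x)=\max_i\theta_i\cdot x$. For a fixed $\omega\in\mathbb S^{n-1}$, (11) gives

$$
\begin{aligned}
\mathbb P\big(M(\omega)>\alpha+\varepsilon\big)&\le Np(\alpha+\varepsilon)\le2e^{-(n-3)\alpha\varepsilon},\\
\mathbb P\big(M(\omega)<\alpha-\varepsilon\big)&\le e^{-Np(\alpha-\varepsilon)}\le\frac1{Np(\alpha-\varepsilon)}\le e^{-(n-3)(\alpha-\varepsilon)\varepsilon}.
\end{aligned}
$$

The two bounds add up to $3e^{-K}+o(1)$. Call $\omega$ *good* if $|M(\omega)-\alpha|\le\varepsilon$. By Fubini's theorem, we can fix the $\theta_i$ so that the good directions have measure at least $1-\beta$.

Let $\Omega=\{x:M(x)<\alpha\}$. This is a convex polyhedron, and $d=\alpha-M$ in $\Omega$.

**Step 2: the test function.** Put $\tau=\frac\alpha\varepsilon\ln\frac1{|x|}$. Define the radial function

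$$
f(x)=|x|^{-(n-2)/2}\sin\frac{\pi(\tau-4)}4\quad\text{for }4\le\tau\le8,\qquad f=0\quad\text{otherwise}.
$$

Its support lies in the unit ball $B^n$, and $|x|=1+o(1)$ there. Let $F=\int f^2$. Integration in the variable $\ln|x|$ gives

$$
\int|\nabla f|^2=\Lambda\int\frac{f^2}{|x|^2}=(1+o(1))\Lambda F,\qquad \Lambda=\frac{(n-2)^2}4+\frac{\pi^2\alpha^2}{16\varepsilon^2}.
$$

Let $\chi(s)=\min\{1,(s-1)_+\}$ and

$$
u=f\cdot\chi\Big(\frac{\alpha-M}\varepsilon\Big).
$$

This function is Lipschitz with compact support in $\Omega$, so it is admissible in the definition of $\sigma(\Omega)$.

If $x\in\operatorname{supp}f$ and $\omega=x/|x|$ is good, then for large $n$

$$
\frac{\alpha-M(x)}\varepsilon=\frac\alpha\varepsilon\big(1-e^{-\varepsilon\tau/\alpha}\big)-|x|\,\frac{M(\omega)-\alpha}\varepsilon\in[\tau-1-o(1),\,\tau+1]\subset(2,9].
$$

So in good directions $u=f$, $\nabla u=\nabla f$ and $d\le9\varepsilon$ on $\operatorname{supp}f$. In the other directions, $|\nabla u|^2\le2|\nabla f|^2+2\varepsilon^{-2}f^2$. Since $f$ is radial, it follows that

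$$
\int|\nabla u|^2\le\Big[(1+\beta)(1+o(1))\Lambda+\frac{2\beta}{\varepsilon^2}\Big]F,\qquad
\int\frac{u^2}{4d^2}\ge\frac{(1-\beta)F}{324\,\varepsilon^2},\qquad
\int u^2\ge(1-\beta)F .
$$

Now use $\varepsilon^{-2}=\alpha^2n^2/K^2$ and $\alpha^2/16=10^{-4}$. With an absolute constant $C$,

$$
\limsup_{n\to\infty}\frac{Q_\Omega(u)}{n^2\|u\|_2^2}\le\frac14-\Big(\frac1{324}-\frac{\pi^2}{10^4}\Big)\frac{\alpha^2}{K^2}+Ce^{-K}=:\kappa .
$$

Since $\frac1{324}>\frac{\pi^2}{10^4}$, we can fix $K$ so large that $\kappa<\frac14$.

**Step 3: comparison with $S_n$.** Hölder's inequality gives $\|u\|_2^2\le|B^n|^{2/n}\|u\|_q^2$. Therefore

$$
\sigma_n^*\le\sigma(\Omega)\le(\kappa+o(1))\,n^2|B^n|^{2/n}.
$$

Since $(|\mathbb S^n|/|B^n|)^{1/n}\to1$, we have $S_n=(\frac14+o(1))\,n^2|B^n|^{2/n}$. Hence $\limsup\sigma_n^*/S_n\le4\kappa<1$. ∎

Lemmas 5 and 6 give $\limsup_{n\to\infty}\sigma_n^*/\sigma_n<1$. Theorem 1 gives $\sigma_n^*/\sigma_n<1$ for each $n\ge6$. Thus $\sup_{n\ge6}\sigma_n^*/\sigma_n<1$, which is Theorem 2. ∎
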